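\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\calclayout

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ooze}{Oozing Conjecture}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}_2}
\newcommand{\Rh}{\widehat R_2}
\newcommand{\Hh}{\widehat H}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Unitriangular groups and the Oozing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

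\begin{abstract}
Hambleton and \"Unl\"u disproved the Oozing Conjecture using a spectral sequence and a computer calculation. We give a short proof, based on unitriangular matrices over $\Z/8$, which provides a non-trivial Arf invariant obstruction in every codimension $2^l\geq 4$. We also recover the sufficiency of their criterion for $\kappa_4\neq 0$, and show that, contrary to their statement, it is not necessary.
\end{abstract}

\maketitle

\section{Introduction}

The obstruction to a surgery problem between closed oriented manifolds lies in the image of the $L$-theory assembly map. For a finite fundamental group $\pi$, the formulas of Wall and Taylor--Williams \cite{TW} express it through characteristic classes and the $2$-local components
$$\mathscr I^s_j\colon H_j(\pi;\Z_{(2)})\to L^s_j(\Z\pi)_{(2)},\qquad
\kappa^s_j\colon H_j(\pi;\Z/2)\to L^s_{j+2}(\Z\pi)_{(2)}$$
of that map. Composing with $L^s\to L'\to L^h$, where $L'$ allows torsions in $SK_1(\Z\pi)$, gives $\kappa'_j$ and $\kappa^h_j$. These measure the \emph{codimension $j$ Arf invariants}, which arise from twisted products of the Kervaire problem with $j$-manifolds. Morgan and Pardon found an example with $\kappa^h_2\neq0$, and Cappell and Shaneson \cite{CS} found one with $\kappa^h_3\neq 0$. The list was expected to stop there.

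\begin{ooze}
For every finite group, $\kappa^h_j=0$ when $j\geq4$.
\end{ooze}

Hambleton, Milgram, Taylor and Williams \cite{HMTW} settled every case except $j=2^l$ (see also Milgram \cite{M}). The main result of Hambleton and \"Unl\"u \cite[Corollaries 1.5 and 5.8]{HU} is that the conjecture is false. They state this for all codimensions $2^l\geq4$, and work out a group of order $2^{14}$ for codimension four. The purpose of this paper is to give a simpler proof.

\subsection{Results in codimension $2^l$}

\begin{thma}
Let $n=2^l$ with $l\geq2$. Let $\pi_n$ be the group of upper unitriangular $(n+1)\times(n+1)$ matrices over $\Z/8$ which are congruent to the identity modulo $2$. Then $\kappa^h_n(\pi_n)\neq0$, and hence $\kappa'_n(\pi_n)\neq 0$ and $\kappa^s_n(\pi_n)\neq0$.
\end{thma}

So the conjecture fails in every codimension $2^l\geq 4$, both for homotopy equivalence and for simple homotopy equivalence.

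Call a group element \emph{real} if it is conjugate to its inverse. We need a class $t\in H^1(\pi;\Z/2)$ which vanishes on real elements and has $t^n\neq0$. Half the corner entry of the matrix is such a class, and each property comes from one matrix identity. The surgery obstruction is then read off from the Whitehead torsion of a single mapping torus.

\begin{remark}
The proof in \cite{HU} uses the $2$-adic detection theorem and the tables of $L$-groups in \cite{HMTW}, adapted decompositions of $\pi^{\ab}$, a GAP computation, the Lyndon--Hochschild--Serre spectral sequence, and a system of fourteen linear equations. None of these is needed here, and no result of \cite{HU} is used. The price is a larger group: $\pi_4$ has order $2^{20}$.

We keep two ideas from \cite[\S\S1, 7]{HMTW}, as does \cite{HU}: lifting the Kervaire problem to $\Z[(1+\sqrt5)/2]$, and applying Oliver's logarithm. The device of turning a power into a product through relations $x^2=yz$ appears in \cite[\S5.3]{HU}. Congruence groups modulo $8$ and their quadratic map $A\mapsto A+A^2$ were studied by Pakianathan and Yal\c{c}\i n \cite{PY}.
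\end{remark}

\subsection{Results for the homomorphism $\kappa'_4$}
Write $\Hh^i$ for Tate cohomology of an involution, and ${}_2\pi^{\ab}$ for the subgroup of $\pi^{\ab}$ killed by $2$. For a finite $2$-group $\pi$, consider
$$\lambda_4\colon H_4(\pi;\Z/2)\xrightarrow{\ s_*\ }H_2(\pi;\Z/2)\xrightarrow{\ \beta\ }{}_2\pi^{\ab}\xrightarrow{\ \delta\ }\Hh^1(\Wh'(\Zh\pi)).$$
Here $s_*$ is dual to $Sq^2$, $\beta$ is the Bockstein, and $\delta$ is the coboundary of Oliver's sequence \eqref{eq:oliver} below. Theorem E of \cite{HU} asserts that $\kappa'_4(\pi)\neq0$ if and only if $\lambda_4(\pi)\neq0$. Our argument gives the ``if'' part in a few more lines (compare \cite[7.3]{HMTW}).

\begin{thmb}
Let $\pi$ be a finite $2$-group and $x\in H_4(\pi;\Z/2)$. The image of $\kappa'_4(x)$ in $L'_2(\Zh\pi)$ is non-zero if and only if $\lambda_4(x)\neq0$. In that case $\kappa^h_4(x)\neq0$.
\end{thmb}

We do not prove the ``only if'' part of Theorem E, because it is false.

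\begin{thmc}
There is a finite $2$-group $\pi$ with $\Hh^1(\Wh'(\Zh\pi))=0$, and hence $\lambda_4(\pi)=0$, for which $\kappa'_4(\pi)\neq0$.
\end{thmc}

This is proved in Section \ref{sec:C}, which plays no part in Theorems A and B.

\begin{remark}
Theorem E also says that $\kappa'_4$ vanishes on integral classes. This is unaffected. By \cite[Theorem 0.2(i)]{HMTW}, the product of the Kervaire problem with a closed oriented $4$-manifold having finite fundamental group and even Euler characteristic has zero obstruction in $L^h_2$. Every integral class is carried by such a manifold, and $L'_2$ injects into $L^h_2$. We do not reprove that theorem, and we make no further use of it.
\end{remark}

\noindent\textbf{Notation}: (co)homology has coefficients $\Z/2$ from now on, and $C_2=\{1,z\}$. We identify $H^1(\pi)$ with $\operatorname{Hom}(\pi,C_2)$. All our obstructions have order at most two, so we omit localization at $2$ from the notation.

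\setcounter{tocdepth}{1}
\tableofcontents

\section{Unitriangular $2$-groups}

Let $n=2^l$, and let $J$ be the ring of strictly upper triangular integer matrices with rows and columns indexed by $0,\dots,n$. Put $\widetilde\pi_n=1+2J$, so that $\pi_n=\widetilde\pi_n/(1+8J)$. If we write $g=1+2a(g)$, then
\begin{equation}\label{eq:law}
a(gh)=a(g)+a(h)+2a(g)a(h).
\end{equation}
Thus each entry $a_{ij}$ reduces modulo $2$ to a homomorphism $x_{ij}\colon\widetilde\pi_n\to\pi_n\to\Z/2$. Let $t=x_{0n}$.

\begin{proposition}\label{prop:group}
The homomorphism $t$ vanishes on the real elements of $\pi_n$. The class $t^n$ is non-zero in $H^n(\widetilde\pi_n)$, and therefore in $H^n(\pi_n)$.
\end{proposition}

\begin{proof}
Let $g=1+2A$ and $h=1+2B$. The relation $ghg=h$ in $\pi_n$ says that
$$A=A^2+AB+BA\quad\text{in } J/2J.$$
So if $A$ lies in one power of the nilpotent ring $J/2J$, it lies in the next. Hence $A\equiv0 \pmod 2$ and $t(g)=0$.

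Now let $X=(x_{ij})$, a strictly upper triangular matrix over the commutative ring $H^*(\widetilde\pi_n)$. The integral cochain $a_{ij}$ lifts $x_{ij}$, so \eqref{eq:law} computes the Bockstein:
$$x_{ij}^2=Sq^1x_{ij}=\sum_k x_{ik}x_{kj}.$$
In other words, squaring every entry takes $X$ to $X^2$. This operation is a ring endomorphism, so its $l$-th iterate takes $X$ to $X^n$. The corner entry gives
$$t^n=x_{01}x_{12}\cdots x_{n-1,n}.$$
The right side is the pullback of the top class of $\Z^n$ under the superdiagonal map $\widetilde\pi_n\to\Z^n$. Factor this map by forgetting the other entries $a_{ij}$ one at a time, in decreasing order of $j-i$. By \eqref{eq:law}, each step is a central extension by $\Z$ with the even cocycle $2\sum_k a_{ik}(g)a_{kj}(h)$. The corresponding circle bundle has zero Euler class modulo $2$, so it induces an injection on cohomology by the Gysin sequence. Hence $t^n\neq0$.
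\end{proof}

\section{Twisted products with the Kervaire problem}

Let $R=\Z[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$, with the Galois involution. Thus $\varepsilon+\bar\varepsilon=1$ and $\varepsilon\bar\varepsilon=-1$. The ring $\Rh=R\otimes\Zh$ is the unramified quadratic extension of $\Zh$. For a finite $2$-group $\pi$ and $A=\Z$, $R$, $\Zh$ or $\Rh$, give $A\pi$ the involution $rg\mapsto\bar rg^{-1}$ and put
$$\Wh'(A\pi)=K_1(A\pi)/\langle A^\times,\ \pi,\ SK_1(A\pi)\rangle.$$
The quadratic $L$-groups with torsions vanishing in $\Wh'(A\pi)$ are denoted $L'_*(A\pi)$, and $\widetilde L$ denotes the kernel of the map induced by $\pi\to1$. We quote the following published results.

\begin{itemize}
\item[(F1)] \cite[\S1.10]{R2} There is a natural Rothenberg exact sequence
$$\cdots\to L^h_{j+1}(A\pi)\to\Hh^{j+1}(\Wh'(A\pi))\xrightarrow{\ \partial\ }L'_j(A\pi)\to L^h_j(A\pi)\to\cdots.$$
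If a class in $L'_j$ is represented by a contractible based complex with torsion $\tau$, then it equals $\partial[\tau]$.

\item[(F2)] \cite{W3}, \cite[p.~78]{W6} The quadratic groups $L^h_*$ of a complete local ring are those of its residue field. The map $L'_{2j}(\Z\pi)\to L^h_{2j}(\Z\pi)$ is injective.

\item[(F3)] \cite[Theorems 6.6 and 7.3]{O} For $A=\Zh$ or $\Rh$, let $I(A\pi)$ consist of the $A$-linear combinations of conjugacy classes $[g]$ with coefficient sum zero. There is a natural exact sequence
\begin{equation}\label{eq:oliver}
0\to\Wh'(A\pi)\xrightarrow{\ \Gamma\ }I(A\pi)\xrightarrow{\ \omega\ }\pi^{\ab}\to0.
\end{equation}
Here $\Gamma(b)=(1-\frac12\Phi)\log b$ for a unit $b$ of augmentation one, $\Phi(r[g])=\bar r[g^2]$, and $\omega(\sum r_g[g])=\prod g^{\Tr r_g}$, where $\Tr\colon A\to\Zh$ is the trace.

\item[(F4)] \cite{TW}, recalled in \cite[\S3]{H}. The connective quadratic $L$-spectrum $\mathbb L_0$ of $\Z$ is split at $2$ by classes $\ell\in H^{4*}(\mathbb L_0;\Z_{(2)})$ and $k\in H^{4*+2}(\mathbb L_0)$. Assembly is given on the resulting summands by the $\mathscr I_j$ and the $\kappa_j$. The module map $MSO\wedge\mathbb L_0\to\mathbb L_0$ pulls $k$ back to $v^2U\otimes k$, where $v$ is the total Wu class and $U$ is the Thom class.

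\item[(F5)] \cite[Theorem 2.1]{HMTW} The maps $\mathscr I_j$ vanish in $L'_j(\Z\pi)$ for $j>0$.
\end{itemize}

\subsection{The product formula}
Let $\W_n(X)$ be the bordism group of closed smooth $n$-manifolds $M$ with maps $c\colon M\to X$ and $w\colon M\to S^1$, where the orientation bundle of $M$ is identified with the pullback of the M\"obius bundle. Define
$$\nu_i\colon\W_n(X)\to H_{n-4i}(X),\qquad \nu_i[M]=c_*\bigl(v_{2i}(M)^2\cap[M]\bigr).$$
The spectrum of this theory is $\W=MSO\wedge\Sigma^{-1}\mathbb{RP}^2$. It is a wedge of suspensions of $H\Z/2$, because $MSO$ splits at $2$ into Eilenberg--Mac\,Lane spectra \cite[Chapters VIII, IX]{S}. Since $v_{2i}^2$ is non-zero on $\mathbb{CP}^{2i}$, the classes $v_{2i}^2U$ can be included among those defining the splitting. We obtain a natural isomorphism
\begin{equation}\label{eq:split}
\W_n(X)\cong\bigoplus_\alpha H_{n-d_\alpha}(X),\qquad d_\alpha\geq0,
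\end{equation}
which has the $\nu_i$ among its components.

For $X=B\pi$, send a loop $\gamma$ in $M$ to $\varepsilon^{w(\gamma)}c(\gamma)\in R\pi$. Since $\varepsilon\bar\varepsilon=-1$, this carries the $w_1$-twisted involution to the involution of $R\pi$. So $C_*(M;R\pi)$ is a based symmetric Poincar\'e complex. Since $\varepsilon+\bar\varepsilon=1$, symmetric and quadratic structures over $R\pi$ are equivalent \cite{R1}. The symmetric signature is therefore a natural homomorphism
$$\sigma\colon\W_n(B\pi)\to L'_n(R\pi).$$
Restricting scalars, and applying $r\mapsto\Tr(r/\sqrt5)$ to the quadratic structure, reverses the sign of symmetry. This defines
$$\trf\colon L'_n(R\pi)\to L'_{n+2}(\Z\pi),$$
and likewise over $\Rh$. The hermitian form $\langle1\rangle$ over $R$ transfers to the quadratic function $r\mapsto\Tr(\varepsilon r\bar r/\sqrt5)=r\bar r$ modulo $2$, which has Arf invariant one.

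\begin{lemma}\label{lem:product}
If $n\equiv0\pmod4$ and $[M]\in\W_n(B\pi)$, then
$$\trf\sigma[M]=\sum_{i\geq0}\kappa'_{n-4i}(\nu_i[M]).$$
\end{lemma}

\begin{proof}
Both constructions apply to manifold ads, and commute with gluing and with products by oriented manifolds. As for the usual symmetric signature \cite[\S\S12--16]{R3}, they define a map of $MSO$-module spectra $\theta\colon\Sigma^2\W\to\mathbb L_0$, and $\trf\sigma[M]$ is the assembly of $\theta_*[M]\in H_{n+2}(B\pi;\mathbb L_0)$.

As a module map, $\theta$ is the extension of its restriction to $\Sigma\mathbb{RP}^2$. This complex has cells in dimensions $2$ and $3$, and its bottom cell maps to the class of Arf invariant one. So (F4) gives $\theta^*k=v^2U$. Because $w_1(M)^2=0$, the M\"obius twist does not affect $v^2$, and the odd Wu classes have square zero. Hence the $k$-components of $\theta_*[M]$ are the $\nu_i[M]$. The $\ell$-components have degrees $\equiv2\pmod4$, and contribute nothing by (F5).
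\end{proof}

\subsection{The $2$-adic transfer}
The maps in \eqref{eq:oliver} commute with the involution, which acts on $\pi^{\ab}$ by inversion. Let $\delta$ and $\widetilde\delta$ be the coboundaries ${}_2\pi^{\ab}=\Hh^0(\pi^{\ab})\to\Hh^1(\Wh'(A\pi))$ for $A=\Zh$ and $A=\Rh$ respectively. In both cases $A\pi$ is a complete local ring with the same residue field as $A$. So (F1) and (F2) give isomorphisms
\begin{equation}\label{eq:bd}
\partial\colon\Hh^{j+1}(\Wh'(A\pi))\xrightarrow{\ \cong\ }\widetilde L'_j(A\pi).
\end{equation}

\begin{lemma}\label{lem:adic}
There is a natural isomorphism $\Delta\colon\widetilde L'_0(\Rh\pi)\to{}_2\pi^{\ab}$ such that $\trf=\partial\circ\delta\circ\Delta$. The map $\delta$ is onto, and its kernel is generated by the images of the real elements of $\pi$.
\end{lemma}

\begin{proof}
Since $\varepsilon+\bar\varepsilon=1$, the Tate cohomology of $I(\Rh\pi)$ vanishes. So $\widetilde\delta$ is an isomorphism, and we set $\Delta=(\partial\circ\widetilde\delta)^{-1}$. The logarithm turns restriction of scalars into the trace, so the trace maps the sequence \eqref{eq:oliver} for $\Rh$ to the one for $\Zh$, and is the identity on $\pi^{\ab}$. Hence $\trf\circ\,\partial\circ\widetilde\delta=\partial\circ\delta$.

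The involution permutes the basis $\{[g]-[1]\}$ of $I(\Zh\pi)$. So $\Hh^1(I(\Zh\pi))=0$, and $\Hh^0(I(\Zh\pi))$ is spanned by the basis elements with $g$ real. The assertions about $\delta$ follow from the long exact sequence.
\end{proof}

We also write $\Delta$ for the composite $\widetilde L'_0(R\pi)\to\widetilde L'_0(\Rh\pi)\to{}_2\pi^{\ab}$.

\subsection{A mapping torus}
Let $n=2^l\geq4$, and let $f$ be the reflection of $S^{n-1}$ in its equator. Let $w\colon P\to S^1$ be the mapping torus of the induced map of $\mathbb{RP}^{n-1}$. Equivalently, $P$ is the projective bundle of the sum of the M\"obius bundle and $n-1$ trivial lines. Since $f$ reverses orientation, the tautological double cover makes $[P]$ an element of $\W_n(BC_2)$. Put
$$u=1+\varepsilon z\in RC_2.$$
This is a unit, because $u\bar u=(1+\varepsilon z)(1+\bar\varepsilon z)=z$.

\begin{lemma}\label{lem:torus}
We have $\nu_0[P]\neq0$, and $\nu_i[P]=0$ for $i>0$. Moreover $\sigma[P]=\partial[u]$ lies in $\widetilde L'_0(RC_2)$, and $\Delta\sigma[P]=z$.
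\end{lemma}

\begin{proof}
The cohomology ring is $H^*(P)=\mathbb F_2[w,t]/(w^2,\ t^n+wt^{n-1})$, where $t$ classifies the double cover. So $t^n\neq0$, which means that $\nu_0[P]\neq0$. Modulo $w$, the total Stiefel--Whitney class is
$$(1+t)^{n-1}(1+t+w)\equiv(1+t)^n=1+t^n\equiv1.$$
Every Wu class of positive degree is therefore divisible by $w$, and has square zero.

Give $S^{n-1}$ its usual free $C_2$-cell structure, with one orbit of hemispheres in each dimension. The reflection fixes the cells of the equator and sends a top cell $e$ to $-ze$. The complex $C_*(P;RC_2)$ is the mapping cone of $1-\varepsilon f_*$. This map is multiplication by $1-\varepsilon=\bar\varepsilon\in R^\times$ below the top degree, and by $u$ in the top degree. So the complex is contractible, with torsion $u^{\pm1}$ in $\Wh'(RC_2)$, and $\sigma[P]=\partial[u]$ by (F1).

Suppose that $[u]=0$ in $\Hh^1(\Wh'(\Rh C_2))$. As $\Rh C_2$ is commutative and local, this means that $u=rz^jb/\bar b$ for some $r\in\Rh^\times$ and some unit $b$. Then $z=u\bar u=r\bar r$ is a scalar, which is absurd. So $\Delta\sigma[P]$ is non-trivial.
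\end{proof}

\section{The proofs of Theorems A and B}\label{sec:AB}

\begin{proof}[The proof of Theorem A]
Let $\pi=\pi_n$, and let $t\colon\pi\to C_2$ be as in Proposition \ref{prop:group}. Since $t^n\neq0$, the map $t_*\colon H_j(\pi)\to H_j(C_2)$ is onto for all $j\leq n$. Lift each component of $[P]$ in \eqref{eq:split}, taking zero as the lift of zero. This gives $[M]\in\W_n(B\pi)$ with $t_*[M]=[P]$ and $\nu_i[M]=0$ for $i>0$. Put $x=\nu_0[M]$. By Lemma \ref{lem:product},
$$\kappa'_n(x)=\trf\sigma[M].$$
By naturality and Lemma \ref{lem:torus}, $\sigma[M]$ lies in $\widetilde L'_0(R\pi)$, and $g=\Delta\sigma[M]$ satisfies $t(g)=z$. Since $t$ kills every real element, Lemma \ref{lem:adic} gives $\delta(g)\neq0$. The image of $\kappa'_n(x)$ in $L'_2(\Zh\pi)$ is $\partial\delta(g)$, which is non-zero by \eqref{eq:bd}. So $\kappa'_n(x)\neq0$, and $\kappa^h_n(x)\neq0$ by (F2).
\end{proof}

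\begin{proof}[The proof of Theorem B]
The coefficient groups of $\W$ in degrees $0,\dots,4$ are $\Z/2,0,0,0,\Z/2$. So $(\nu_0,\nu_1)\colon\W_4(B\pi)\to H_4(\pi)\oplus H_0(\pi)$ is an isomorphism. Applying $\sigma$ to the class with components $(x,0)$ defines a natural map
$$\widetilde\kappa_4\colon H_4(\pi)\to\widetilde L'_0(R\pi),$$
and $\trf\circ\,\widetilde\kappa_4=\kappa'_4$ by Lemma \ref{lem:product}.

We claim that the natural maps $\Delta\widetilde\kappa_4$ and $\beta s_*$ from $H_4(\pi)$ to ${}_2\pi^{\ab}$ agree. Cyclic quotients separate the elements of the target, so we may take $\pi$ to be cyclic and non-trivial. Then $H_4(C_2)\to H_4(\pi)$ is onto, so we may take $\pi=C_2$. Now both maps are isomorphisms between groups of order two, the first by Lemma \ref{lem:torus}.

By Lemma \ref{lem:adic}, the image of $\kappa'_4(x)$ in $L'_2(\Zh\pi)$ is therefore $\partial\lambda_4(x)$. The theorem follows from \eqref{eq:bd} and (F2).
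\end{proof}

\section{The proof of Theorem C}\label{sec:C}

We have to detect an obstruction which vanishes $2$-adically. For this we use the quaternion group $Q$ of order $8$, with centre $C_2$.

\subsection{A spinor norm}
Let $\cO=\Z[i,\frac12]$ and $F=\Q_2(i)$, both with the trivial involution, and embed $Q$ in $SL_2(\cO)$ in the usual way. Tensoring with the symplectic plane $F^2$ turns a non-singular skew-hermitian form over $\Zh Q$ into a symmetric form over $F$. An automorphism $\varphi$ thus has a spinor norm \cite[\S55]{OM}. Let $\sn(\varphi)$ be its image in
$$S=F^\times/\cO^\times F^{\times2}.$$
It is multiplicative, and unchanged by stabilization.

The class of $5$ in $S$ is non-trivial. Indeed, $\cO^\times$ is generated by $i$ and the uniformizer $1+i$, so otherwise $5$ or $5i$ would be a square in $F$. The unramified field $\Q_2(\sqrt5)$ would then lie in the totally ramified field $\Q_2(\sqrt i)$.

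Let $H$ denote a standard based hyperbolic hermitian form over $R$, or its extension to a group ring. Then $\trf H$ is also hyperbolic.

\begin{lemma}\label{lem:sn}
Let $q\colon G\to Q$ be a homomorphism of finite $2$-groups which kills every real element of $G$.
\begin{enumerate}
\item If $\varphi$ is an automorphism of $\trf H$ over $\Z Q$, then $\sn(\varphi)=1$.
\item If $\varphi$ is an automorphism of $\trf H$ over $\Zh G$, with trivial torsion in $\Wh'(\Zh G)$, then $\sn(q_*\varphi)=1$.
\item If $\varphi$ is an automorphism of $H$ over $\Rh Q$, with torsion $u$ in $\Wh'(\Rh Q)$, then $\sn(\trf\varphi)=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The induced isometry preserves a unimodular $\cO$-lattice. Its spinor norm over $\Q(i)$ therefore has even valuation at every odd prime \cite[\S92]{OM}. Since $\cO$ is a principal ideal domain, it is a unit times a square.

(ii) By (F2), $L^h_3(\Zh G)=L^h_3(\mathbb F_2)=0$. By the definition of this group \cite[\S6]{W}, $\varphi$ is stably a product of interchanges of hyperbolic basis vectors, unipotent block triangular matrices, and matrices $\operatorname{diag}(B,(B^*)^{-1})$. The first kind is defined over $\Z$, and the second becomes a square over $F$. So both have $\sn=1$, and both have trivial torsion.

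Let $b$ be a unit representing the product in $K_1(\Zh G)$ of the matrices $B$ which occur. Then $\varphi$ has torsion $b/\bar b$, and $\sn(q_*\varphi)$ is the class of the reduced norm $\det q(b)\in\Zh^\times$. Scalars have square determinant, so we may assume that $b$ has augmentation one. Write
$$\xi=\Gamma(b)=\sum_{[g]\neq[1]}\xi_g\,([g]-[1]).$$
The hypothesis on torsion says that $\xi_g=\xi_{g^{-1}}$. Since $\Phi$ is nilpotent on $I(\Zh G)$, we have $\log b=\sum_{j\geq0}2^{-j}\Phi^j\xi$. The character $\chi$ of $F^2$ takes the values $2,-2,0$ on the elements of $Q$ of order $1,2,4$. Hence
$$\log\det q(b)=\sum_{j\geq0}2^{-j}\chi(q_*\Phi^j\xi)=-4\sum_{[g]:\ q(g)\neq1}\xi_g .$$
No class in the last sum is real, so its terms occur in equal pairs. The logarithm is thus divisible by $8$, and $\det q(b)\in\pm(1+8\Zh)$ is a square in $F$.

(iii) Modulo $Q$ and $SK_1$, the torsion of $\varphi$ is $ru$ with $r\in\Rh^\times$. Its augmentation $r(1+\varepsilon)=r\varepsilon^2$ is the determinant of a unitary matrix, so $r\bar r=1$.

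The symmetric form obtained from $\trf H$ is the trace of a hermitian form over $F(\sqrt5)$. Since $z$ acts on $F^2$ as $-1$, the map $\varphi$ induces a unitary transformation with determinant
$$r^2(1-\varepsilon)^2=r^2\bar\varepsilon^{\,2}=s/\bar s,\qquad\text{where } s=r\bar\varepsilon\sqrt5 .$$
A unitary transformation with determinant $s/\bar s$ has spinor norm $s\bar s$. To see this, recall that the unitary group is generated by transformations which multiply one anisotropic vector $y$ by some $a/\bar a$ and fix its orthogonal complement. Such a transformation is the product of the orthogonal reflections in $y$ and $ay$, so it has spinor norm $a\bar a$. In our case $s\bar s=(-1)(-5)=5$.
\end{proof}

\subsection{An example with $\lambda_4=0$ and $\kappa'_4\neq0$}

\begin{lemma}\label{lem:G}
There are a finite $2$-group $G$, a homomorphism $q\colon G\to Q$ which kills every real element, and a class $x\in H_4([G,G])$ such that $q_*x\neq0$ in $H_4(C_2)$.
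\end{lemma}

\begin{proof}
Divide $1,\dots,11$ into consecutive blocks of sizes $1,3,3,3,1$. Let $T$ be the group of upper unitriangular integer matrices whose entries outside the diagonal blocks are even. The indices $1,3,6,9,11$ give a copy of $\widetilde\pi_4$ in $T$. Half the corner entry, taken modulo $2$, extends $t$ to a homomorphism $T\to C_2$. Each generator $1+2e_{jk}$ of $\widetilde\pi_4$, apart from the central element $\zeta=1+2e_{1,11}$, is a commutator in $T$. It equals
$$[1+e_{j,j+1},\,1+2e_{j+1,k}]\ \text{ if } j\neq1,\qquad [1+2e_{j,k-1},\,1+e_{k-1,k}]\ \text{ if } k\neq11.$$
Form the central product $N$ of $T$ with the integral Heisenberg group $\langle a,b\rangle$, identifying $[a,b]$ with $\zeta$. Then $\widetilde\pi_4\subset[N,N]$. Extend $t$ to $q\colon N\to Q$ by sending $a$ and $b$ to generators of $Q$.

The group $N$ is finitely generated and nilpotent, and it is torsion free because $N/T\cong\Z^2$. Its pro-$2$ completion $\widehat N$ therefore has a central series with factors $\Zh$, and so has no real element except $1$. For open normal subgroups $K\subset\ker q$ of $\widehat N$, the compact sets
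$$\{(g,h)\in\widehat N\times\widehat N\ :\ q(g)\neq1,\ ghgh^{-1}\in K\}$$
form a directed family with empty intersection. One of them is therefore empty, and we put $G=\widehat N/K$. By Proposition \ref{prop:group}, $t^4$ is non-zero on some class in $H_4(\widetilde\pi_4)$. Let $x$ be its image in $H_4([G,G])$.
\end{proof}

\begin{proof}[The proof of Theorem C]
Take $G$, $q$ and $x$ from Lemma \ref{lem:G}, and let $y\in\widetilde L'_0(RG)$ be the image of $\widetilde\kappa_4(x)$. Since $[G,G]\to G^{\ab}$ is trivial, $\Delta(y)$ is trivial, and so $y$ vanishes over $\Rh G$. By Lemma \ref{lem:torus}, $q_*y=\partial[u]$ in $L'_0(RQ)$.

Suppose that $\trf y=0$. Represent $y$ by a based hermitian form $E$. After adding hyperbolic planes, we have three isometries:
$$\begin{array}{lll}
\alpha\colon H\to E&\text{over }\Rh G,&\text{with trivial torsion in }\Wh'(\Rh G),\\[2pt]
\eta\colon q_*E\to H&\text{over }RQ,&\text{with torsion $u$ in }\Wh'(RQ),\\[2pt]
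\gamma\colon\trf E\to\trf H&\text{over }\Z G,&\text{with trivial torsion in }\Wh'(\Z G).
\end{array}$$
Regard all three as isometries over $\Zh Q$. Lemma \ref{lem:sn} gives
$$5=\sn(\eta\alpha)=\sn(\eta\gamma^{-1})\,\sn(\gamma\alpha)=1\quad\text{in }S,$$
a contradiction. So the image $\trf y$ of $\kappa'_4(x)$ in $L'_2(\Z G)$ is non-zero.

Finally, let $m$ be the exponent of $G^{\ab}$, choose a surjection $(\Z/2m)^d\to G^{\ab}$, and form the fibre product
$$\pi=G\times_{G^{\ab}}(\Z/2m)^d .$$
Then $[\pi,\pi]=[G,G]\times0$ and $\pi^{\ab}=(\Z/2m)^d$. Each element $mv$ of ${}_2\pi^{\ab}$ lifts to $(1,mv)\in\pi$, which is its own inverse. So $\Hh^1(\Wh'(\Zh\pi))=0$ by Lemma \ref{lem:adic}. On the other hand, the inclusion $[G,G]\subset G$ factors through $\pi$. Hence $\kappa'_4(x)$ has non-zero image in $L'_2(\Z\pi)$, and $\kappa'_4(\pi)\neq0$.
\end{proof}

\begin{remark}
This element of order two vanishes over both $\Zh\pi$ and $\Z\pi^{\ab}$. So it contradicts the detection statement \cite[Lemma 3.4]{HU}, from which the ``only if'' part of Theorem E is deduced. The proof of that lemma generates the relative $L$-group from subquotients, and then appeals to the absolute $L$-groups of those subquotients. But the map from a quotient back to the group requires inverting $2$, so it is available on the relative groups and not on the absolute ones. The counterexample to the Oozing Conjecture in \cite{HU} does not depend on that lemma.
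\end{remark}

\end{document}
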